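# Convergent series for the dispersion relation and masses of a solitonic vortex in a compressible superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mass of a vortex depends on the flow at two very different scales, that of the core and that of the container. For a slab of width $D$, Toikka and Brand expanded the mass in powers of the healing length $\xi$ and removed the core with a cutoff. Here we solve their hydrodynamic model without a cutoff. For the unitary Fermi gas, and for almost every other polytropic index, we prove that the dispersion relation is a convergent series in $\xi^2/D^2$ and $(\xi/D)^4\ln(\xi/D)$. Every coefficient is an elementary function of the vortex position. We give the dispersion relation and the inertial and physical masses in closed form through relative order $\xi^6/D^6$. This is two orders beyond the earlier calculation, which we also correct: the logarithmic term of the inertial mass is half as large as reported. For the equation of state of a Bose–Einstein condensate, an exact conservation law rules out a shock-free solitonic vortex in the same model.

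## I. Introduction

How much inertia a quantised vortex carries has long been disputed [1,2]. The question became an experimental one when solitonic vortices [3] were seen to oscillate slowly in elongated Fermi superfluids [4]. Such a vortex is localised along the channel, and it behaves as a quasiparticle [5,6] whose energy $E_s(\mu,V)$ depends on the chemical potential and on its velocity. Its motion in a weak trap is set by the inertial and physical masses

$$M^*=\frac1V\frac{\partial E_s}{\partial V}\Big|_\mu ,\qquad M_{\rm ph}=-m\frac{\partial E_s}{\partial\mu}\Big|_V , \tag{1}$$

where $m$ is the mass of a boson or Cooper pair. Microscopic physics can be extracted from these masses only if their hydrodynamic values are known accurately.

Toikka and Brand [7] proposed a hard-walled slab for this purpose. They found $M^*=-4mn_0D^2/\pi$ for an incompressible fluid of areal density $n_0$, and evaluated the corrections of relative order $\xi^2/D^2$, partly numerically. Each term of their series diverges at the vortex, so they excised a disk of radius $\xi$, and they assumed that the series converges. The difficulty is that the core of a hydrodynamic vortex is empty and is surrounded by supersonic flow. No expansion about the incompressible fluid is valid there.

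Related problems are known in gas dynamics. Steady perturbations of a free polytropic vortex are hypergeometric functions [8], and Hod found static modes at discrete polytropic indices [9]. Matched expansions give the first compressible correction for vortices near obstacles, in pairs and in streets [10–12]. Moore and Pullin computed transonic vortex pairs numerically in the velocity, or hodograph, plane [13]. Existence theorems are available for smooth transonic flow in an annulus [14] and for solitonic vortices of the Gross–Pitaevskii equation in a strip [15,16]. None of these works gives the masses in the slab.

Here we use the hodograph transformation [17] to treat the core exactly. What remains is a regular linear perturbation problem, whose series converges and can be generated algebraically. A virial identity then yields the energy without any integration over the slab. The main results are Eqs. (21)–(25).

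Section II sets up the hydrodynamic theory. Section III derives the dispersion relation and the masses, Sec. IV the oscillation period in a trap, and Sec. V discusses the scope of the results. The appendices contain the convergence proof, the calculation of the coefficients, and the exceptional case of the Bose–Einstein condensate.

## II. Hydrodynamic theory

### A. The model and its incompressible limit

We set $\hbar=m=1$. The fluid fills $0<y<D$ and has the equation of state $n\propto\mu^\gamma$, $\gamma>0$. The healing length is defined by $\mu=\gamma/2\xi^2$. A singly charged vortex with phase field $S$ moves along $x$ with velocity $V$. In its frame the flow $\mathbf u=\nabla S-V\hat{\mathbf x}=\nabla\varphi$ is steady, and the Euler and continuity equations give

$$\nabla\cdot(n\mathbf u)=0,\qquad \rho\equiv\frac n{n_B}=(1-\tau)^\gamma,\qquad \tau=\frac{u^2}{2B},\qquad B=\mu+\frac{V^2}2 . \tag{2}$$

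Here $n_B$ and $c_B=\sqrt{B/\gamma}$ are the density and sound speed at chemical potential $B$. We require $u_y=0$ on the walls, circulation $2\pi$, and $\mathbf u\to-V\hat{\mathbf x}$, $n\to n_0$ at infinity.

The density vanishes at $u_m=\sqrt{2B}$, and the local Mach number obeys $M^2=2\gamma\tau/(1-\tau)$. The free vortex $u=1/r$ thus has an empty core of radius $1/u_m$. In the slab the edge of the core is a free boundary. The two dimensionless parameters are

$$\delta=\frac{\pi^2}{4c_B^2D^2},\qquad Y=\frac{n_0VD}{\pi n_B}. \tag{3}$$

For a vortex at rest, $\delta=\pi^2\xi^2/2D^2$.

In the incompressible limit put $\zeta=\pi(x+iy)/D$, and place the vortex at $\zeta=ih$ with $0<h<\pi$. We use its complex potential $w$ [7], the stream function $\chi={\rm Im}\,w$, and two related functions:

$$w=-i\ln\frac{\sinh\frac{ih-\zeta}2}{\sinh\frac{ih+\zeta}2},\qquad g=\frac{dw}{d\zeta}=\frac{\sin h}{\cosh\zeta-\cos h},\qquad f=\frac{\sinh\zeta}{\cosh\zeta-\cos h}. \tag{4}$$

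The vortex velocity is $U_0=\frac12\cot h$ in units of $\pi/D$. With the abbreviations $\sigma=1+4U_0^2$ and $A=1+6U_0^2$ we have

$$g-2U_0=\sqrt\sigma\cos w,\qquad f=\sqrt\sigma\sin w . \tag{5}$$

The map $g$ is one-to-one on the strip, so $W=g-U_0$ can serve as a coordinate. From $dw=-dW/f=g\,d\zeta$, near the core

$$
\begin{aligned}
f&=i\Big[W-U_0-\frac{\sigma}{2W}-\frac{\sigma U_0}{2W^2}-\frac{\sigma(1+8U_0^2)}{8W^3}-\cdots\Big],\\
w&=i\ln\frac{2W}{\sqrt\sigma}-i\sum_{l\ge1}\frac{s_l}{lW^l},\qquad
\zeta=ih-i\sum_{l\ge0}\frac{d_l}{(l+1)W^{l+1}} .
\end{aligned}\tag{6}
$$

The coefficients are $s_{1,\dots,4}=U_0,\ \frac A2,\ \frac32U_0+7U_0^3,\ \frac38+6U_0^2+19U_0^4$ and $d_{0,\dots,3}=1,\ 0,\ \frac A2,\ \sigma U_0$.

### B. Linear equations for the compressible flow

Let $\theta$ be the direction of $\mathbf u$, and let $\Phi=\mathbf r\cdot\mathbf u-\varphi$. With the velocity as independent variable, Eq. (2) becomes linear [17]:

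$$u^2\Phi_{uu}+(1-M^2)(u\Phi_u+\Phi_{\theta\theta})=0,\qquad z\equiv x+iy=e^{i\theta}\Big(\Phi_u+\frac iu\Phi_\theta\Big). \tag{7}$$

In the subsonic region put $\beta=\sqrt{1-M^2}$, and define a modified speed $s$ by $d\ln s=\beta\,d\ln u$, with $s/u\to1$ as $u\to0$. From now on $\zeta$ is an auxiliary coordinate in the strip $0<{\rm Im}\,\zeta<\pi$. We prescribe the velocity on it,

$$se^{-i\theta}=\kappa W,\qquad W=g(\zeta)-U,\qquad t\equiv\frac{s^2}{4c_B^2}=\epsilon|W|^2,\qquad \epsilon=\frac{\kappa^2}{4c_B^2}, \tag{8}$$

and seek the position $z(\zeta)$. The constants $h$, $U$ and $\kappa$ will be fixed by $V$, $D$ and the absence of a force on the core.

Let $\Omega=\varphi+i\psi$, where $d\psi=\rho(u_xdy-u_ydx)$ and $\psi=0$ on the lower wall. On the upper wall $\psi=-\pi Y$. In axes aligned with the local flow and with frozen coefficients, the hodograph equations are the Cauchy–Riemann equations for $x+i\beta y$ and $\rho\varphi/\beta+i\psi$ in the variable $\ln s-i\theta$. Hence

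$$\partial_{\bar\zeta}z=-\frac{1-\beta}{1+\beta}\,\frac{\bar W}{W}\,\overline{\partial_\zeta z},\qquad
\partial_{\bar\zeta}\Omega=-\nu\,\overline{\partial_\zeta\Omega},\qquad \nu=\frac{\rho-\beta}{\rho+\beta}. \tag{9}$$

Since $(1-\beta)/(1+\beta)=t+O(t^2)$, both coefficients are analytic at $W=0$. With $X=\gamma\tau/2$ one finds

$$
\begin{gathered}
\ln\frac tX=-2X-\Big(1+\frac2\gamma\Big)X^2-\frac43\Big(1+\frac2\gamma+\frac2{\gamma^2}\Big)X^3-\cdots,\\
\nu=\nu_2t^2+\nu_3t^3+\cdots,\qquad \nu_2=2+\frac1\gamma,\qquad \nu_3=\frac43\nu_2(1+2\nu_2).
\end{gathered}\tag{10}
$$

### C. The core and the convergence of the expansion

Near the core we separate variables in Eq. (7). Mirror symmetry in $x$ selects the modes $R_l(\tau)\sin l\theta$, and

$$R_l\propto\tau^{l/2}\,{}_2F_1(a_l,b_l;\gamma;1-\tau),\qquad
a_l,b_l=\frac{l+\gamma\pm\sqrt{\gamma^2+(2\gamma+1)l^2}}2 . \tag{11}$$

The second radial solution is excluded because it makes $z$ diverge like $(1-\tau)^{-\gamma}$. Thus

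$$\Phi=-\theta+y_cu\sin\theta+\sum_{l\ge2}c_lR_l(\tau)\sin l\theta . \tag{12}$$

The first term is the free vortex. The $l=1$ mode is only a translation, which expresses that no force acts on the core. Equation (12) holds through the supersonic ring up to the vacuum.

We assume that for some constant $C$

$${\rm dist}(b_l,\mathbb Z)\ge C^{-l}\qquad\text{for all }l\ge2 . \tag{13}$$

For the unitary Fermi gas, $\gamma=3/2$, we have $0<\frac34-\frac l2-b_l\le\frac9{32l}$, so the distance is at least $7/64$. In general $(a_l+k)(b_l+k)=k(k+l)-\gamma[l(l-1)/2-k]$. Taking for $k$ the integer nearest to $-b_l$ shows that (13) holds for every irrational $\gamma$ that is not a Liouville number, and hence for almost every $\gamma$. It fails for $\gamma=1$, where $b_4=-1$ (Appendix C).

Appendix A proves the following. *Under condition (13), for $Y$ in any bounded interval and all sufficiently small $\delta$, Eq. (2) has a shock-free solitonic vortex of the form (8), (12). Away from the core it is a convergent power series in $\epsilon$ and $\epsilon^2\ln\epsilon$.*

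To find the terms of the series we express Eq. (12) as a condition on $\Omega$. The free vortex contributes $\theta+i\psi_c+i\int_{u_m}^u\rho\,du/u$, where $\psi_c$ is the value of $\psi$ on the core. The translation contributes nothing. Mode $l$ contributes $iC_l[W^{-l}\mathcal A_l(t)+\bar W^{-l}\mathcal B_l(t)]$, where $\mathcal A_l$ and $\mathcal B_l$ are series in $t$ and $t^2\ln t$ with $\mathcal A_l(0)=1$ and $\mathcal B_l(0)=0$.

Expand $\Omega-i\ln W$ in powers of $W$, $\bar W$ and $\ln t$, and let $[\Omega]$ denote the terms free of $\bar W$ and $\ln t$. Then

$$[\Omega]=i\Big(\psi_c+\frac{H_\gamma}2+\ln\frac\kappa{u_m}\Big)+i\sum_{l\ge2}C_l\big(W^{-l}-K_l\epsilon^lW^l\big). \tag{14}$$

Here $-K_l$ is the coefficient of $t^l$ in $\mathcal B_l$, and $H_x=\sum_{k\ge1}\big(\frac1k-\frac1{k+x}\big)$ is the harmonic number. Equation (14) replaces the cutoff. It forbids the powers $W^{\pm1}$, and it ties each multipole $W^l$ induced in the core to the ambient multipole $W^{-l}$.

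## III. Properties of the vortex in a compressible superfluid

### A. Momentum, phase step and a virial identity

Let $p$ be the pressure and $p_0$ its value at infinity. Define the flux $I=n_0VD$, the particle number $N=\int(n-n_0)\,d^2r$, and the phase step and force on the upper wall,

$$\Theta=-\int(u_x+V)\,dx,\qquad \Pi=\int(p-p_0)\,dx .$$

Continuity gives $\int n\,\partial_xS\,d^2r=VN$, and the energy density in the laboratory frame is $nV\partial_xS+p_0-p$. The canonical momentum $P$, which includes the backflow [6,7], and the free energy $F$ are therefore

$$P=VN+n_0D\Theta,\qquad F\equiv E_s-VP=\int(p_0-p)\,d^2r-I\Theta . \tag{15}$$

Now vary the parameters of the solution. Locally $\Delta p=n\,\Delta B-\nabla\cdot(n\mathbf u\,\Delta\varphi)$, and $\Delta\varphi$ is single valued. The edge of the core contributes nothing, since $n=p=0$ there. Over $|x|<x_0$ the divergence term contributes $I(\Delta\Theta+2x_0\Delta V)$ to the integral in (15). Its second part cancels against $\Delta p_0=n_0(\Delta B-V\Delta V)$. Thus

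$$dF=-\Theta\,dI-\Pi\,dD-N\,dB . \tag{16}$$

In particular $P=-\partial F/\partial V$ at fixed $\mu$, so $F$ determines the dispersion relation $E_s(P)$.

The stress $nu_iu_j+p\delta_{ij}$ is conserved and vanishes on the core. The excess of its $xx$ component integrates to zero on every cross-section. The excess of its $yy$ component integrates to $\Pi$ on every line of constant $y$. Hence

$$\int\big[nu^2-n_0V^2+2(p-p_0)\big]\,d^2r=D\Pi .$$

Integrating $nu^2=\nabla\cdot(n\mathbf u\varphi)$, with a cut from the core to the lower wall, gives $\int(nu^2-n_0V^2)\,d^2r=2\pi n_B\psi_c+I\Theta$. Together these yield

$$2F=2\pi n_B\psi_c-I\Theta-D\Pi . \tag{17}$$

By dimensional analysis $F=\pi n_B\mathcal F(Y,\delta)$. Equations (16) and (17) then read

$$\Theta=-\partial_Y\mathcal F,\qquad \frac{D\Pi}{\pi n_B}=2\delta\,\partial_\delta\mathcal F,\qquad
\Big(1+\delta\,\partial_\delta-\frac Y2\partial_Y\Big)\mathcal F=\psi_c . \tag{18}$$

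The energy can therefore be read from the constant term of Eq. (14).

### B. Dispersion relation

Because $\nu=O(\epsilon^2)$, one iteration of Eq. (9) gives $\Omega$ through order $\epsilon^3$. At $U=U_0$, differentiation with Eq. (5) verifies that

$$\int W^{j+1}d\zeta=(-U)^{j+1}\zeta+d_jw+fe_j(W),\qquad e_2=\frac g2,\qquad e_3=\frac{Wg+2A}3 .$$

It follows that

$$\Omega=w-Y\zeta+\sum_{j=2,3}\nu_j\epsilon^j\Big\{fQ_j(W)-W^j\big[(-U)^{j+1}(\zeta+\bar\zeta)-2id_j\chi+\bar fe_j(\bar W)\big]\Big\}+\cdots . \tag{19}$$

The braces are single valued, and they are real on both walls for any real polynomials $Q_j$.

The positive powers in Eq. (14) fix the $Q_j$. Two further conditions fix $U$ and $Y$: the power $W^{-1}$ must be absent, and $d\varphi=u_xdx$ must vanish at the stagnation points $W=0$ on the wall. Appendix B carries out this algebra.

From here on $\sigma=1+4Y^2$ and $A=1+6Y^2$. We also define $\eta\in(0,\pi)$ by $\cot\eta=2Y$, and $L=\ln(\delta\sigma/2\gamma)$. To leading order $D\eta/\pi$ is the distance of the vortex from the lower wall. The constant term of Eq. (14) gives

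$$
\begin{aligned}
\psi_c&=-\frac{L+H_\gamma}2-Y\eta-\frac12\ln\frac{\epsilon U^2}{\delta Y^2}+\nu_2\epsilon^2\Delta_2+\nu_3\epsilon^3\Delta_3+\cdots,\\
\Delta_2&=\frac A4(1+2Y^2)\Big(L_2-\frac13\Big)+\frac{A^2}{12\sigma}+Y^4,\\
\Delta_3&=\frac{\sigma Y^2}8(3+4Y^2)L_3+\frac{19}{32}Y^2+\frac{10}3(Y^4+Y^6),
\end{aligned}\tag{20}
$$

where $L_j=\ln(\epsilon\sigma/4)+K_j/(j\nu_j)$. At infinity $t=\epsilon U^2$ and $\rho^2X=\delta Y^2$. Equation (10) therefore gives

$$\frac12\ln\frac{\epsilon U^2}{\delta Y^2}=\delta Y^2+\Big(\frac32+\nu_2\Big)\delta^2Y^4+\Big(\frac{10+14\nu_2}3+\frac{\nu_3}2\Big)\delta^3Y^6+\cdots,$$

and $\epsilon=\delta(1+2\delta Y^2+\cdots)$.

Appendices A and B show that, to all orders,

$$\boxed{\ \frac F{\pi n_B}=\frac{1-H_\gamma-L}2-\eta\cot\eta+\sum_{k\ge1}\delta^kP_k\ } \tag{21}$$

*The series converges for small $\delta$, uniformly for bounded $Y$. Each $P_k$ is a polynomial in $\sigma=1/\sin^2\eta$, $1/\sigma$ and $L$, of degree at most $k$ in $\sigma$ and at most $k/2$ in $L$.*

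At order $\delta^k$, the homogeneous solutions of the last equation in (18) grow at least like $Y^{2k+2}$, which the degree bound excludes. That equation and (20) thus determine the first three coefficients uniquely:

$$
\begin{aligned}
P_1&=-Y^2,\\
P_2&=-\frac32Y^4+\frac{\nu_2}{12}A^2\Lambda_2,\\
P_3&=-\frac{10+2\nu_2}3Y^6+\frac{\nu_2}6Y^2A^2(2\Lambda_2+1)+\frac{\nu_3}{48}Y^2(6\sigma^2\Lambda_3-1).
\end{aligned}\tag{22}
$$

These can be checked by substitution. With the constants $K_2$ and $K_3$ of Eq. (B1),

$$
\begin{aligned}
\Lambda_2&=L+H_{a_2-1}+H_{b_2-1}-\frac56+\frac1{2\nu_2},\\
\Lambda_3&=L+H_{a_3-1}+H_{b_3-1}+\frac7{12}-\frac{1+4\nu_2^2}{3\nu_3}.
\end{aligned}\tag{23}
$$

The phase step, momentum and energy at any vortex position follow by differentiation.

### C. Physical and inertial mass

For a vortex at rest, $M_{\rm ph}=N=-(\pi n_0/\mu)(\gamma-\delta\partial_\delta)\mathcal F$. Restoring $m$, we obtain

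$$
\begin{gathered}
M_{\rm ph}=-2\pi mn_0\xi^2\big[\Lambda+N_2\delta^2+O(\delta^4\ln^2\delta)\big],\\
\Lambda=\ln\frac{2\sqrt\gamma D}{\pi\xi}+\frac{1-H_{\gamma-1}}2,\qquad N_2=\frac{\nu_2}{12\gamma}\big[(\gamma-2)\Lambda_2-1\big].
\end{gathered}\tag{24}
$$

The inertial mass at rest is $\partial P/\partial V=N+n_0D\,\partial_V\Theta$, as for a dark soliton [6]. This equals $N-(n_0D^2/\pi)\partial_Y^2\mathcal F$, so

$$
\begin{gathered}
M^*=M_{\rm ph}-\frac4\pi mn_0D^2\Big[1-\frac\delta2+M_2\delta^2+M_3\delta^3+O(\delta^4\ln^2\delta)\Big],\\
M_2=\frac{\nu_2}6(3\Lambda_2+1),\qquad M_3=\frac{\nu_2}{12}(2\Lambda_2+1)+\frac{\nu_3}{96}(6\Lambda_3-1).
\end{gathered}\tag{25}
$$

In both equations $\Lambda_{2,3}$ are taken at $Y=0$. For the unitary Fermi gas $\nu_2=8/3$, $\nu_3=608/27$ and

$$\Lambda=\ln\frac D\xi+\frac12\ln\frac{24}{\pi^2}-\frac12,\qquad \Lambda_2\approx\ln\delta+1.733,\qquad \Lambda_3\approx\ln\delta-3.717 .$$

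These results differ from Ref. [7] at the orders computed there.

- The logarithmic term of $M^*$ is $-2\pi mn_0\xi^2\ln(D/\xi)$, half of the reported one.
- For the unitary gas the constant in $\Lambda$ is $-0.056$ instead of $-0.089$.
- $M_{\rm ph}$ has no correction of relative order $\xi^2/D^2$.

Apart from its use of a cutoff, Ref. [7] inserts the laboratory-frame gradient $\nabla S$ into the steady equations, which hold for $\nabla S-V\hat{\mathbf x}$.

The logarithm can be checked independently. To first order in the compressibility, $F$ changes by $-\frac14n_0\xi^2\int(V^2-u^2)^2d^2r$, evaluated on the incompressible flow. With $u^2\simeq1/r^2$, the cross term gives $\pi n_0\xi^2V^2\ln(D/\xi)$. Then $M^*=-\partial_V^2F$ reproduces our coefficient.

## IV. Oscillations under harmonic trapping

In a weak longitudinal trap of period $T_{\rm trap}$, the quasiparticle approximation [5–7] predicts small oscillations with $(T_0/T_{\rm trap})^2=M^*/M_{\rm ph}$. Equations (24) and (25) give

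$$\Big(\frac{T_0}{T_{\rm trap}}\Big)^2=1+\frac{1-\delta/2+M_2\delta^2+M_3\delta^3}{\delta\,(\Lambda+N_2\delta^2)}+O(\delta^3\ln\delta). \tag{26}$$

The inverse ratio begins $\delta\Lambda-\delta^2\Lambda(\Lambda-\frac12)$. These two terms replace those of Ref. [7], and Eq. (26) supplies the next two.

## V. Discussion

Equations (21)–(25) give the purely hydrodynamic values of the vortex properties in a slab, with no adjustable constant. The core enters in a definite order. The energy of the free vortex fixes the constant $H_\gamma$ in Eq. (21), and the response $K_l$ to the $l$th multipole first appears at order $\delta^l$. In particular

$$M^*-M_{\rm ph}=-\frac4\pi mn_0D^2+\pi mn_0\xi^2+O\Big(\frac{mn_0\xi^4}{D^2}\ln\frac D\xi\Big) \tag{27}$$

contains neither a core constant nor $\gamma$. We expect this relation to survive when quantum pressure or fermionic bound states modify the core, but we have proved it only for Eq. (2). Such effects will change the constants in $\Lambda$, $\Lambda_2$ and $\Lambda_3$, and Eq. (26) is the reference against which they could be measured.

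As in Ref. [7], the walls only forbid normal flow. A real wall has a healing layer, which shifts its effective position by a distance of order $\xi$ [18]. We have not estimated the radius of convergence or studied dynamical stability. For $\gamma=1$ the coefficients (22) are finite but only formal, and the model must be supplemented, for example by quantum pressure.

## Appendix A: Existence of the vortex and convergence of the series

Constants $C$ may change from line to line. They do not depend on $l$ or $\epsilon$.

### 1. Radial functions

Normalise $G_l=\tau^{l/2}R_l$ by $G_l(0)=1$, and drop the index on $a,b$. The connection formula 15.3.12 of Ref. [19] gives

$$
\begin{aligned}
G_l&=\frac{\Gamma(a)\Gamma(b)}{\Gamma(\gamma)\Gamma(l)}\,\tau^l\,{}_2F_1(a,b;\gamma;1-\tau)
=\sum_{j<l}\frac{(a-l)_j(b-l)_j}{j!\,(1-l)_j}\tau^j\\
&\quad-\frac{(-1)^l}{(l-1)!}\sum_{j\ge l}\frac{(a-l)_j(b-l)_j}{j!\,(j-l)!}\tau^j\big[\ln\tau+H_{a+j-l-1}+H_{b+j-l-1}-H_{j-l}-H_j\big].
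\end{aligned}\tag{A1}
$$

We have $|a|,|b|\le Cl$ and $|(x)_j|/j!\le2^{|x|+j}$. Together with (13), these bound the coefficients of $\tau^j$ and $\tau^j\ln\tau$ by $C^{l+j}$. The gamma prefactor is at most $C^l$, by the reflection formula and (13). Using the second form for small $\tau$ and the first elsewhere gives

$$|(\tau\partial_\tau)^iG_l|\le C^l\qquad(0<\tau\le1,\ i\le2). \tag{A2}$$

We also need a bound that is uniform in $l$. Consider series $\sum_{2k\le j}c_{jk}\tau^j\ln^k\tau$ with the submultiplicative norm $\sum|c_{jk}|\tau_0^j$. These are the power series in $\tau$ and $\tau^2\ln\tau$. We claim that $\lambda_l=(2/l)\,\tau G_l'/G_l$ has norm at most $C\tau_0$ for small $\tau_0$.

By Eq. (7),

$$\Big(1-\frac{\tau\partial_\tau}l\Big)\lambda_l=\frac{\lambda_l^2}2+\frac{M^2}2\Big(1+\frac{1-\lambda_l}l\Big).$$

For $j\le l/2$ the factor $1-j/l$ is at least $\frac12$. The Taylor polynomial $\hat\lambda_l$ of degree $\lfloor l/2\rfloor$ is therefore majorised by the analytic solution of $\lambda=\lambda^2+M^2(2+\lambda)$, $\lambda(0)=0$, which is independent of $l$.

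Put $\hat G_l=\exp(\frac l2\int_0^\tau\hat\lambda_l\,d\tau/\tau)$. For some fixed radius, $G_l/\hat G_l-1$ has norm at most $C^l$, and it contains only powers $j>l/2$. At a smaller radius $\tau_0$, this function and its $\tau\partial_\tau$ derivative thus have norm at most $C^l(C\tau_0)^{\lfloor l/2\rfloor+1}\le C\tau_0$. The claim follows from $\lambda_l=\hat\lambda_l+(2/l)\tau\partial_\tau\ln(G_l/\hat G_l)$.

### 2. The outer flow

Let $h$ range over a compact subset of $(0,\pi)$, and let $U$ be near $U_0$. Fix $W_*$ larger than all values of $|W|$ on the walls. The set $|W|>W_*$ is then a topological disk around $\zeta=ih$. On its boundary write $z=\sum z_ke^{ik\theta}$. We work with mirror-symmetric functions, $z(-\bar\zeta)=-\overline{z(\zeta)}$, for which all $z_k$ are imaginary.

By Eq. (7), mode $l$ of (12) contributes

$$\frac{ic_l\,lR_l}{2u}\big[(2-\lambda_l)e^{i(l+1)\theta}+\lambda_le^{i(1-l)\theta}\big]$$

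to $z$. The boundary values therefore match Eq. (12) exactly when

$$z_{1-l}=r_lz_{l+1}\ \ (l\ge2),\qquad z_2=0,\qquad z_1=-i/u_*, \tag{A3}$$

where $r_l=\lambda_l/(2-\lambda_l)$ and $u_*$ are evaluated on the circle. The $r_l$ are $O(\epsilon)$, and they are convergent series in $\epsilon$ and $\epsilon^2\ln\epsilon$, uniformly in $l$.

We first impose only the conditions with $l\ge2$. As a device, continue $z$ harmonically into the disk. These conditions then express $\partial_{\bar\zeta}z$ in the disk through the holomorphic projection of $\partial_\zeta z$. The corresponding $L^2$ operator has norm at most $\sup|r_l|$, because $\sum(l-1)|z_{1-l}|^2\le\sup r_l^2\,\sum(l+1)|z_{l+1}|^2$. Combining this with Eq. (9) outside the disk gives a single real-linear equation on the whole strip:

$$\partial_{\bar\zeta}z=\mathcal T\partial_\zeta z,\qquad \|\mathcal T\|\le C\epsilon .$$

Write $z=\zeta-k_\infty\bar\zeta+\tilde z$, where $k_\infty$ is the value of $(1-\beta)/(1+\beta)$ at infinity and $\tilde z$ is real on the walls. Use the space of functions $v$ with $e^{|{\rm Re}\,\zeta|/2}v\in L^2$.

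Reflection in the walls makes $\tilde z$ periodic with period $2\pi i$. The map $\mathcal S:\partial_{\bar\zeta}\tilde z\mapsto\partial_\zeta\tilde z$ is then the Fourier multiplier $(k-ij)/(k+ij)$, with longitudinal wave number $k$ and $j\in\mathbb Z$. It is analytic and bounded for $|{\rm Im}\,k|\le\frac12$, so $\mathcal S$ is bounded on our space. The function $v=\partial_{\bar\zeta}\tilde z$ obeys

$$v=(k_\infty+\mathcal T1)+\mathcal T\mathcal Sv ,$$

and the source decays like $e^{-|{\rm Re}\,\zeta|}$. As for the ordinary Beltrami equation [20], the Neumann series converges for small $\epsilon$. Its sum is a convergent series in $\epsilon$ and $\epsilon^2\ln\epsilon$. It is also analytic in $h$ and $U$, as one sees by fixing the disk with a compactly supported change of coordinates that preserves $W$ on it.

At $\epsilon=0$ we have $z=\zeta$, and Eq. (6) gives $z_2=i(U-U_0)/W_*^2$. The implicit function theorem thus solves $z_2=0$ for $U$ in the same class of series. Multiplying $z$ by a real constant $\kappa^{-1}[1+O(\epsilon)]$ enforces the last condition in (A3). The walls map to two parallel lines, whose distance defines $D$.

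### 3. Return to the physical plane

Replace the harmonic continuation by the sum (12) with the same boundary values. Let $\tau_*=O(\epsilon)$ be the value of $\tau$ on the circle.

Since $\lambda_l=O(\tau)$, we have $R_l(\tau)/R_l(\tau_*)\le(\tau_*/\tau)^{l/4}$ for small $\tau\ge\tau_*$. The sum therefore converges right up to the circle, with finite Dirichlet integral. The joined function is a weak solution of the elliptic equation (9), and so is analytic across the circle.

Further inside, by (A2), mode $l$ and its first derivatives in $(\ln u,\theta)$ are at most $(Cu_*/u)^l$ relative to the free vortex. For $C'u_*\le u\le u_m$ with $C'$ large, the map $z$ is thus $C^1$-close to that of the free vortex. For $u\le C'u_*$, elliptic estimates show that the derivatives of $\kappa z-\zeta$ tend to zero uniformly with $\epsilon$.

The Jacobian therefore vanishes nowhere. The walls and the edge of the core are mapped injectively, so $z$ is one-to-one by a degree argument. Its inverse is the required shock-free flow, which approaches the uniform stream exponentially.

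### 4. The series for the free energy

The quantities $Y=U_0+O(\epsilon)$, $\delta/\epsilon=1+O(\epsilon)$ and $D\Pi/n_B$ are convergent series of the same kind. For $\Pi$ this holds because it is a bounded linear functional of $z$. The change of variables $(U_0,\epsilon,\epsilon^2\ln\epsilon)\to(Y,\delta,\delta^2\ln\delta)$ is analytic and invertible. At leading order

$$\frac{D\Pi}{\pi n_B}=-\frac12\int(W^2-U_0^2)\,d\zeta=-\frac12\int df=-1 .$$

Termwise integration of the second equation in (18) now gives $\mathcal F$ as $-\frac12\ln\delta$ plus a convergent series, up to a function of $Y$. That function is fixed by Eq. (17) and the limits $\Theta\to2\eta$ and $\psi_c+L/2\to-H_\gamma/2-Y\eta$. This proves Eq. (21).

## Appendix B: Coefficients of the series

We take $U_0\neq0$, so that the stagnation points lie at a finite distance. The results extend to $U_0=0$ by continuity.

### 1. Second and third order

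For a single mode, Eq. (9) gives $\mathcal B_l=O(t^2\ln t)$ and $\mathcal A_l'=\nu\mathcal B_l'$, so $\mathcal A_l=1+O(t^4\ln t)$. The potential of the mode is proportional to $s^{-l}(\mathcal A_l-\mathcal B_l)$, and also to $u\,\partial_uR_l-R_l$. Put $h_l=\ln(2/\gamma)+H_{a_l-1}+H_{b_l-1}$. Equation (A1) then gives

$$
\begin{aligned}
\mathcal A_2-\mathcal B_2&=(t/X)\big[1+2X+2\nu_2X^2(\ln X+h_2+\tfrac12)+\cdots\big],\\
\mathcal A_3-\mathcal B_3&=(t/X)^{3/2}\big[1+3X+3\nu_3X^3(\ln X+h_3-\tfrac56)+\cdots\big].
\end{aligned}
$$

Inserting Eq. (10), we read off

$$K_2=2\nu_2\big(h_2-\tfrac12\big)+1,\qquad K_3=3\nu_3\big(h_3-\tfrac56\big)-1-4\nu_2^2 . \tag{B1}$$

Inside the braces of Eq. (19) we may set $U=U_0=Y$. By Eq. (6), the part of $W^j[\cdots]$ that is free of $\bar W$ and $\ln t$ has the form $i\sum_{k\ge0}Z_kW^{j-k}$. Since $C_j=-d_j/j$ at leading order, the induced multipole in Eq. (14) is accounted for by replacing $\ln(\epsilon\sigma/4)$ with $L_j$ in $Z_0$. With this replacement,

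| | $j=2$ | $j=3$ |
|---|---|---|
| $Z_0$ | $A(2L_2+1)/4$ | $U\sigma L_3+U+16U^3/3$ |
| $Z_1$ | $U(1+8U^2)/2$ | $U^2+3U^4$ |
| $Z_2$ | $A^2/8$ | $U\sigma A/4$ |
| $Z_3$ | $AU(3+16U^2)/12$ | $U^2/2+25U^4/6+25U^6/3$ |
| $Z_4$ | not needed | $3U\sigma(1+16U^2+48U^4)/32$ |

Condition (14) now requires that the positive powers cancel in

$$-ifQ_j-\sum_kZ_kW^{j-k}=\alpha_j+\frac{\alpha_j'}W+\cdots ,$$

which also defines $\alpha_j$ and $\alpha_j'$. This gives

$$Q_2=Z_0W+Z_1+UZ_0,\qquad Q_3=Z_0W^2+(Z_1+UZ_0)W+Z_2+UZ_1+\tfrac12AZ_0 .$$

The absence of $W^{-1}$ and the stagnation condition read

$$U+Y-2U_0=-\sum_j\nu_j\epsilon^j\alpha_j',\qquad \frac YU=1+\sum_j\nu_j\epsilon^jT_j, \tag{B2}$$

with $T_j=-UQ_j(0)-(1+3U^2)Q_j'(0)$. The constant term of Eq. (14) is

$$\psi_c=\frac12\ln\frac{2\gamma\sin^2h}\epsilon-\frac{H_\gamma}2-Yh+\sum_j\nu_j\epsilon^j\alpha_j .$$

Substituting $h=\eta+2(Y-U_0)/\sigma$ and using (B2) produces Eq. (20), with

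$$\Delta_j=\alpha_j-T_j+\frac U\sigma(UT_j-\alpha_j') .$$

The stated values of $\Delta_j$ follow from

$$
\begin{aligned}
\alpha_2-T_2&=\tfrac12(1+2U^2)Z_0-\tfrac18A^2, & UT_2-\alpha_2'&=U\big(\tfrac12+\tfrac{16}3U^2+12U^4\big),\\
\alpha_3-T_3&=-U^3Z_0-\tfrac53U^4-\tfrac{16}3U^6, & UT_3-\alpha_3'&=\tfrac38\sigma^2Z_0+\tfrac14U\sigma\big(\tfrac78+10U^2+24U^4\big).
\end{aligned}
$$

### 2. All orders

Keep $U$ and $Y$ free for the moment. We construct

$$\Omega=w-Y\zeta+\sum_{k\ge2}\epsilon^k\big[(\zeta+\bar\zeta)q_k+\Xi_k\big].$$

Here $q_k$ is a real polynomial in $W,\bar W$ that is divisible by $W^2$, and $\Xi_k$ is a polynomial in $W,\bar W,f,\bar f,\chi$. The coefficients are polynomials in $U_0$, $U$, $Y$ and $\ln(\epsilon/\sin^2h)$.

Use $w$ as the coordinate, so that $\partial_wW=-f$, $\partial_wf=g-2U_0$ and $\partial_w\zeta=1/g$. Given the lower orders, the right side of Eq. (9) at order $k$ has the form

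$$(\zeta+\bar\zeta)\bar f\,q^{(1)}+q^{(2)}/\bar g+\Xi .$$

The real polynomials $q^{(1,2)}(W,\bar W)$ contain the factor $W^2$ of $\nu$. We proceed in four steps, each of which respects the mirror symmetry.

1. Define $q_k$ by $\partial q_k/\partial\bar W=-q^{(1)}$, with $q_k=q^{(2)}$ at $\bar g=0$. The remaining source is a polynomial.
2. Write that source in terms of $\chi$, the exponentials $g-2U_0\pm if=e^{\pm iw}/\sin h$, and their conjugates. It can then be integrated in $\bar w$ within the same class.
3. On both walls, the imaginary part of the result is one and the same real polynomial in $W$ and $f$. Subtract $i$ times this holomorphic function.
4. Add $fQ(W)$, with the real polynomial $Q$ chosen so that the positive powers obey Eq. (14). This is a triangular system with unit diagonal.

The two conditions that generalise (B2) are polynomial at each order. In the stagnation condition $\zeta$ drops out because $q_k$ contains $W^2$, and only even powers of $f$ occur. They determine $U$ and $Y$ as series with polynomial coefficients. Rotation of the slab by $\pi$ shows that both are odd in $U_0$, so $Y/U$ and $\delta/\epsilon$ are such series too.

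This construction reproduces the solution of Appendix A. Indeed, at the lowest order at which the two series differ, the difference is holomorphic, grows at most linearly at the ends, and has constant imaginary part on each wall. It has at most a pole at $ih$, so it equals $-\zeta\,\Delta Y+fQ(W)$. Equation (14) forces $Q=0$ and $\Delta U+\Delta Y=0$, and the stagnation condition forces $\Delta U=\Delta Y$. The difference therefore vanishes.

Next consider $\Pi=\int(p-p_0)\,d\varphi/u_x$. At each order $d\varphi$ is divisible by $W$, and $p-p_0$ is a polynomial in $W$ divisible by $g$. After the terms containing $\zeta$ are integrated by parts, $\Pi$ is the integral of a trigonometric polynomial in $w$.

The increment of $w$ is $2(\pi-h)$ on the lower wall and $-2h$ on the upper wall. The force on the two walls is the same, so the constant Fourier term vanishes. Only the boundary values at $W=-U$, $f=\pm1$ remain, and these are polynomial.

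To count degrees, assign degree $1$ to $W,f,U_0,U,Y$, degree $-1$ to $\zeta$, degree $-2$ to $\epsilon$, and degree $0$ to $w$, $\chi$ and logarithms. Every step keeps the degree of $\Omega$ at most zero. The boundary terms of $\Pi/\kappa n_B$ have degree at most one and contain a factor $f$. The coefficient of $\epsilon^k$ in $D\Pi/n_B$ is thus an even polynomial in $U_0$ of degree at most $2k$.

Passing to $(Y,\delta)$ preserves this bound. It introduces only powers of $1/\sigma$, through the expansion of the logarithm. Integration in $\delta$ then gives the stated form of $P_k$. The bound on the degree in $L$ follows from Appendix A.

## Appendix C: The case $\gamma=1$

Solutions of the hodograph equation generate conserved currents [21]. For $\gamma=1$ the regular mode $R_4\propto\tau^2(5-6\tau)$ is a polynomial, and its current is regular everywhere.

Set $u_m=1$, so that $\rho=1-\tau$. Let $\mathbf e_\parallel=(\cos\theta,\sin\theta)$ and $\mathbf e_\perp=(-\sin\theta,\cos\theta)$, and define

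$$\mathbf J=u^5\rho\,\big[\rho\cos4\theta\;\mathbf e_\perp-(1-2\tau)\sin4\theta\;\mathbf e_\parallel\big].$$

For any velocity field, the chain rule gives

$$\nabla\cdot\mathbf J=-u^4(5-6\tau)\sin4\theta\;\nabla\cdot(\rho\mathbf u)-u^4\rho\,(5-9\tau)\cos4\theta\;(\partial_xu_y-\partial_yu_x).$$

Consider a continuous, piecewise smooth solution of Eq. (2) whose core has a piecewise smooth edge. Then $\mathbf J$ is conserved, and it vanishes on that edge. Its flux through distant cross-sections tends to zero, and on the walls $J_y=\rho^2u_x^5$. Therefore

$$\int\Big(\rho^2u_x^5\big|_{y=0}-\rho^2u_x^5\big|_{y=D}\Big)dx=0 . \tag{C1}$$

A solitonic vortex at rest drives the fluid in opposite directions along the two walls, which contradicts (C1). A moving one has $u_x(x,0)>-V>u_x(x,D)$, as in the incompressible limit. The function $(1-u_x^2)^2u_x^5$ is strictly increasing for $u_x^2<5/9$, which includes the subsonic range $u_x^2<1/3$. So (C1) fails again whenever the flow at the walls is subsonic. For $\gamma=1$, no shock-free vortex with these wall velocities exists at any width.
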